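\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\tv{d_{TV}}
\def\eps{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\begin{center}
{\large\sc Sharp mixing rates for nonstationary\\ multivariate count processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}{\bf Abstract}\end{center}
We study multivariate Poisson-INGARCH(1,1) and GINAR(1) processes whose covariates may carry an arbitrarily strong trend. If the mean matrix $M$ has spectral radius less than one, the counts are absolutely regular with $\beta(n)=O(\|M^n\|^{1/2})$. Neither the condition on $M$ nor this order can be improved. In the INGARCH model the components may be linked by a copula on the waiting times. The result then holds for all such $M$ if and only if the waiting times have a nonsingular covariance matrix. We also show that a regular trend gives faster rates and can make a supercritical model mixing.

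\medskip
\noindent{\sl 2010 Mathematics Subject Classification:} Primary 60G10; secondary 60J05.

\section{Introduction}

Autoregressive models for counts are well understood in the stationary regime. Two standard families are the INAR processes of \citet{AA87} and the INGARCH processes of \citet{FLO06}. Multivariate versions are due to \citet{Lat97} and \citet{FSTD20}. The latter authors create dependence between the components by imposing a copula on the waiting times of Poisson processes. For their linear model with coefficient matrices $A$ and $B$, \citet{DT19} obtained a stationary solution under the condition $\rho(A+B)<1$ on the spectral radius. Mixing results in a stationary setting can be found in \citet{Neu11} and \citet{Tru21}.

Less is known when a covariate drives the counts to infinity. \citet[Corollary~3.2]{DLN22} proved that the univariate linear model is absolutely regular if its two coefficients, which may depend on time, have a sum bounded away from one from below. Their rate is geometric, with an unspecified base. \citet{LN25} treated a log-linear model. The closest work to ours is \citet{DNT23}. For conditionally independent components, their Theorem~2.1 gives $\beta(n)=O(\kappa^n)$ for all $\kappa>\rho(\sqrt A+2\sqrt B)$, provided that this spectral radius is less than one; square roots are taken entrywise. Their Theorem~2.3 covers GINAR processes with $\rho(\sqrt B)<1/2$. In Remark~3(ii) they point to two remaining problems. Their condition is stronger than $\rho(A+B)<1$, and the explosive copula model is not covered because a suitable total variation estimate is missing.

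We solve both problems. With the same assumptions on the covariates, $\rho(A+B)<1$ suffices in every dimension, and the worst-case order of the mixing coefficients is exactly $\|(A+B)^n\|^{1/2}$. The same is true for GINAR processes. We also determine the copulas for which the total variation estimate holds. For each of them the mixing theorem remains valid, and for each other copula it fails.

Section~\ref{S2} states these results. In Section~\ref{S3} we apply the method to regular trends. Section~\ref{S4} contains the proofs, and Section~\ref{S5} three auxiliary lemmas.

\section{Main results}\label{S2}

We write $\|\cdot\|$ for the maximum norm on $\R^d$ and for the induced matrix norm. Inequalities, absolute values, square roots, minima, maxima and quotients of vectors are understood coordinatewise. Further, $\one=(1,\dots,1)^T$, $e_j$ is the $j$th unit vector, and $I(\cdot)$ is an indicator. The letters $c,C$ denote positive constants that may change from line to line.

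\subsection{Two models for multivariate count processes}\

\smallskip
\noindent{\bf 1) Poisson-INGARCH(1,1).}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ vectors in $\R^d$ with standard exponential marginals and an arbitrary copula. Denote their covariance matrix by $\Sigma$. Put
\[
S_m=\xi_1+\dots+\xi_m,\qquad N_i(u)=\#\{m\ge1: S_{m,i}\le u\},\qquad N(\lambda)=(N_i(\lambda_i))_{i\le d}.
\]
Each $N_i$ is a unit Poisson process. The law $Q_\lambda$ of $N(\lambda)$ is the multivariate Poisson distribution of \citet{FSTD20}. The independence copula gives independent components and $\Sigma=I_d$. With copies $N^{(t)}$ of $N$ and non-negative matrices $A,B$, the model is
\begin{equation}\label{m1}
X_t=N^{(t)}(\lambda_t),\qquad \lambda_{t+1}=A\lambda_t+BX_t+Z_t,\qquad t\in\N_0 .
\end{equation}
The initial value $\lambda_0\ge0$, the covariates $Z_t\ge0$ and the $N^{(t)}$ are all independent.

\smallskip
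\noindent{\bf 2) GINAR(1).}
Here $X_0$ and the $Z_t$ take values in $\N_0^d$, and
\begin{equation}\label{m2}
X_{t+1,i}=\sum_{j=1}^d\sum_{s=1}^{X_{t,j}}Y^{i,j}_{t,s}+Z_{t,i},\qquad Y^{i,j}_{t,s}\sim{\rm Bin}(1,B_{ij}),
\end{equation}
where $X_0$, the $Z_t$ and the $Y^{i,j}_{t,s}$ are independent. For this model we set $A=0$, $\lambda_0=X_0$ and $\lambda_{t+1}=BX_t+Z_t$.

\smallskip
In both cases let
\[
M=A+B,\qquad \rho=\rho(M),\qquad \chi_n=\|M^n\|^{1/2},\qquad \eps_t=X_t-\lambda_t .
\]
Then
\begin{equation}\label{rec}
\lambda_{t+1}=M\lambda_t+B\eps_t+Z_t .
\end{equation}
Given the covariates and the past, $\eps_{t,i}$ is centered with variance at most $\lambda_{t,i}$.

\subsection{A general method for proving absolute regularity}

Let $\beta^X(k,n)$ be the expected total variation distance between the law of $(X_t)_{t\ge k+n}$ and its conditional law given $X_0,\dots,X_k$. The process is absolutely regular if $\beta^X(n)=\sup_k\beta^X(k,n)$ tends to zero. In model \eqref{m1}, let $\Pi_{s,t}(\ell)$ be the law of $(X_t,X_{t+1},\dots)$ when the process is started from $\lambda_s=\ell$. The Markov property and the triangle inequality give, for every non-random $y\ge0$,
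\begin{equation}\label{red}
\beta^X(k,n)\le 2\,E\,\tv\big(\Pi_{k+1,k+n}(\lambda_{k+1}),\Pi_{k+1,k+n}(y)\big).
\end{equation}
We measure distances between intensities by
\[
D(x,y)=\big\|\sqrt{1+x}-\sqrt{1+y}\,\big\| .
\]

The square root scale and the division of the argument into three phases are taken from \citet{DLN22} and \citet{DNT23}. In the first phase one shows that $\lambda_{k+1}$ is close to a non-random point. In the second, two versions of the process are brought together; we drive them by the same Poisson processes, as in \citet{DT19}. In the third, maximal coupling keeps their counts equal.

Our second phase is different. Asking for a contraction at every step leads to the matrix $(\sqrt A+2\sqrt B)^n$. We estimate $n$ steps at once, so that the square root is applied only to $\|M^n\|$.

\subsection{Absolute regularity of multivariate count processes}

We assume the following.
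\begin{itemize}
\item[{\bf (A1)}]
\begin{itemize}
\item[(i)] $\rho(A+B)<1$,
\item[(ii)] $E\|\sqrt{\lambda_0}\|<\infty$,
\item[(iii)] $\sup_{t\ge0}E\|\sqrt{Z_t}-E\sqrt{Z_t}\|<\infty$.
\end{itemize}
\end{itemize}
Parts (ii) and (iii) are the conditions of \citet{DNT23}. Part (iii) holds for non-random, Poisson and binomial covariates of any size.

\subsubsection{The INGARCH(1,1) process}

The third phase rests on the following estimate. For independent components it is classical; see \citet{Roo03}.

\begin{prop}\label{P1}
There is an $L<\infty$ with
\[
\tv(Q_\lambda,Q_{\lambda'})\le L\,D(\lambda,\lambda')\qquad\text{for all }\lambda,\lambda'\in[0,\infty)^d
\]
if and only if $\Sigma$ is nonsingular.
\end{prop}

The copula need not have a density. The matrix $\Sigma$ is singular only if the $\xi_l$ lie in an affine hyperplane. For $d=2$ this excludes the comonotone copula and no other.

\begin{thm}\label{T1}
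Suppose that \eqref{m1} and (A1) hold and that $\Sigma$ is nonsingular. Then $(X_t)_{t\in\N_0}$ is absolutely regular and
\[
\beta^X(n)=O\big(\|(A+B)^n\|^{1/2}\big).
\]
In particular, $\beta^X(n)=O(\kappa^n)$ for every $\kappa>\sqrt{\rho(A+B)}$.
\end{thm}

\begin{rem}
One always has $\sqrt{\rho(A+B)}\le\rho(\sqrt A+2\sqrt B)$; see \citet[Remark~4]{DNT23}. The gap can grow with the dimension. If $A=0$ and all entries of $B$ equal $b/d$, their theorem requires $b<1/(4d)$ and gives the base $2\sqrt{bd}$. Theorem~\ref{T1} requires $b<1$ and gives the base $\sqrt b$.
\end{rem}

\begin{rem}
Mixing alone needs much less than (A1)(ii) and (iii). Let $\lambda_0$ be arbitrary. Suppose that, for some non-random $z_t\ge0$, all $\|\sqrt{Z_t}-\sqrt{z_t}\|$ are stochastically dominated by one variable $R$ with $E\log^+R<\infty$. For $0<\rho<1$, inequality \eqref{gen} below bounds $\beta^X(n)$ by a multiple of
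\[
\chi_n+E\big[1\wedge\chi_n\|\sqrt{\lambda_0}\|\big]+\sum_{s\ge0}E[1\wedge\chi_n\chi_sR].
\]
This tends to zero by dominated convergence.
\end{rem}

\begin{rem}
Higher orders are included. Let $\lambda_{t+1}=\sum_{r=1}^p(A_r\lambda_{t+1-r}+B_rX_{t+1-r})+Z_t$ with non-negative matrices. Introduce auxiliary intensities by $\lambda^{(r)}_{t+1}=A_r\lambda_t+B_rX_t+\lambda^{(r+1)}_t$ for $2\le r\le p$, with $\lambda_t^{(p+1)}=0$, and attach independent Poisson counts to them. Then $X_t$ is a subvector of a $dp$-dimensional model \eqref{m1}. Its matrix $M$ is the companion matrix of the $A_r+B_r$, so (A1)(i) becomes $\rho(\sum_r(A_r+B_r))<1$.
\end{rem}

\subsubsection{The GINAR(1) process}

\begin{thm}\label{T2}
Suppose that \eqref{m2} and (A1) hold, so that $\rho(B)<1$. Then
\[
\beta^X(n)=O\big(\|B^n\|^{1/2}\big).
\]
\end{thm}

For $d=1$ this extends the range $b<1/4$ of \citet{DNT23} to $b<1$.

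\subsubsection{Optimality}

\begin{thm}\label{T3}
Consider model \eqref{m1} with any copula, or model \eqref{m2}, with $\lambda_0=0$. There are integer-valued covariates satisfying (A1)(iii) for which the following holds for all $n\ge1$.
\begin{itemize}
\item[(i)] If $\rho<1$, then $\beta^X(n)\ge c\,\|M^n\|^{1/2}$.
\item[(ii)] If $\rho\ge1$, then $\beta^X(n)\ge1/(8\pi)$.
\item[(iii)] If, in model \eqref{m1}, $\Sigma$ is singular and $A=aI_d$, $B=bI_d$ with $a+b>0$, then $\beta^X(n)\ge1/4$.
\end{itemize}
Moreover, if $\rho>0$ and $c_t\to\infty$, there are covariates with $E\|\sqrt{Z_t}-E\sqrt{Z_t}\|=O(c_t)$ for which $\beta^X(n)\ge1/4$ for all $n$.
\end{thm}

Thus the rate, the range of $M$, the class of copulas and the scale in (A1)(iii) are all best possible. For singular $\Sigma$ we do not classify the individual pairs $(A,B)$ for which mixing survives.

\section{An application to regular trends}\label{S3}

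The covariates in Theorem~\ref{T3} consist of isolated bursts. For more regular ones the rate can be read off from the means. Let $\mu_t=E\lambda_t=EX_t$, $z_t=EZ_t$ and $w_t=\sqrt{1+\mu_t}$.
\begin{itemize}
\item[{\bf (A2)}]
\begin{itemize}
\item[(i)] $\mu_0$ and all $z_t$ are finite, and $E|Z_t-z_t|\le K\sqrt{1+z_t}$ for all $t$.
\item[(ii)] $M^nw_k\le K\kappa_0^n\,w_{k+n}$ for all $k,n\ge0$ and some $\kappa_0\in(0,1)$.
\end{itemize}
\end{itemize}
Here $K$ is a finite constant. We do not assume $\rho<1$.

\begin{thm}\label{T4}
Suppose that \eqref{m1} and (A2) hold and that $\Sigma$ is nonsingular. Then $\beta^X(n)=O(\kappa^n)$ for every $\kappa>\kappa_0$.
\end{thm}

\begin{cor}\label{C1}
Suppose that \eqref{m1} and (A2)(i) hold and that $\Sigma$ is nonsingular.
\begin{itemize}
\item[(i)] If $\rho<1$ and $(z_t)$ is non-decreasing, then $\beta^X(n)=O(\kappa^n)$ for all $\kappa>\rho$.
\item[(ii)] If $z_0$ has positive entries and $z_{t+1}\ge gz_t$ for some $g>\max(1,\rho^2)$, then $\beta^X(n)=O(\kappa^n)$ for all $\kappa>\rho/\sqrt g$.
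\item[(iii)] Let $\lambda_0$ be non-random and let $Z_t$ have independent ${\rm Poi}(g^t)$ components, $g>1$. Then $(X_t)$ is absolutely regular if and only if $\rho<\sqrt g$.
\end{itemize}
\end{cor}

By (i), a monotone trend gives the rate that \citet[Theorem~2.2]{DNT23} obtained for covariates with bounded means.

\section{Proofs of the main results}\label{S4}

\subsection{Proof of Theorem~\ref{T1}}

We use Proposition~\ref{P1}, which is proved independently in Subsection~\ref{SSP}. There is one lemma for each phase.

\begin{lem}\label{L1}
Let $\rho<1$, and let $z_t\ge0$ be non-random. Put $y_t=\sum_{s<t}M^{t-1-s}z_s$ and
\[
T_t=\chi_t\|\sqrt{\lambda_0}\|+\sum_{s<t}\chi_{t-1-s}\|\sqrt{Z_s}-\sqrt{z_s}\| .
\]
In both models, the conditional expectations of $D(\lambda_t,y_t)$ and $D(X_t,y_t)$ given $\lambda_0$ and the covariates are at most $C+T_t$.
\end{lem}

\begin{proof}
We argue conditionally. The mean of $\lambda_t$ is $m_t=M^t\lambda_0+\sum_{s<t}M^{t-1-s}Z_s$. By \eqref{rec} and $B\le M$, both $E|\lambda_t-m_t|$ and $E|X_t-m_t|$ are at most $\sum_{s\le t}M^{t-s}\sqrt{m_s}$. By Lemma~\ref{A1}(b) this is at most $C\sqrt{1+m_t}$. Hence $ED(\lambda_t,m_t)$ and $ED(X_t,m_t)$ are at most $C$. Finally, $|\sqrt{\sum a_s}-\sqrt{\sum b_s}|\le\sum|\sqrt{a_s}-\sqrt{b_s}|$ and Lemma~\ref{A1}(a) give $D(m_t,y_t)\le T_t$.
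\end{proof}

In the next two lemmas the covariates are non-random, and the constants do not depend on them. Let $(\lambda_t)$ and $(\lambda'_t)$ solve \eqref{m1} with the same $N^{(t)}$ and with non-random initial values $\ell\le\ell'$. Put $\Delta_t=\lambda'_t-\lambda_t$. Since each $N_i^{(t)}$ is a unit Poisson process,
\begin{equation}\label{delta}
\Delta_{t+1}\ge A\Delta_t\ge0,\qquad \bar\Delta_t:=E\Delta_t=M^t(\ell'-\ell).
\end{equation}

\begin{lem}\label{L2}
If $0<\rho<1$, then, for every copula,
\[
\Big\|E\frac{\Delta_t}{\sqrt{1+\lambda_t}}\Big\|\le C\chi_t\,\Big\|\frac{\ell'-\ell}{\sqrt{1+\ell}}\Big\| .
\]
\end{lem}

\begin{proof}
Let $\mu_t=E\lambda_t$ and $w_t=\sqrt{1+\mu_t}$. The difficulty is that a rare extra point in one component may coincide with an unusually small count in another. Lemma~\ref{A2} controls this effect, except when the extra point is the first point of its process. We therefore treat first points separately. Define $\Gamma_0=\Delta_0$ and
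\[
\Gamma_{t+1}=A\Gamma_t+BV_t,\qquad V_{t,l}=\#\big\{m\ge2:\ S^{(t)}_{m,l}\in(\lambda_{t,l},\lambda_{t,l}+\Gamma_{t,l}]\big\}.
\]
By induction $0\le\Gamma_t\le\Delta_t$. Let $\mathcal F_s=\sigma(N^{(0)},\dots,N^{(s)})$. For $s<t$ we have $E[\Gamma_t\mid\mathcal F_s]\le M^{t-1-s}\Gamma_{s+1}$. Lemma~\ref{A2} gives
\[
E\big[\Gamma_{s+1}\,|\eps_{s,j}|\ \big|\ \mathcal F_{s-1}\big]\le C\,M\Gamma_s\sqrt{1+\lambda_{s,j}} .
\]
Therefore
\begin{equation}\label{e1}
E\big[\Gamma_t\,|\eps_{s,j}|\big]\le C\,M^{t-s}E\big[\Gamma_s\sqrt{1+\lambda_{s,j}}\big].
\end{equation}

We claim that, for a constant $H$ and all $t,i,j$,
\begin{equation}\label{e2}
E\big[\Gamma_{t,i}\,|\lambda_{t,j}-\mu_{t,j}|\big]\le H\bar\Delta_{t,i}\,w_{t,j}.
\end{equation}
This is trivial for $t=0$. Suppose that it holds for all $s<t$. Then $E[\Gamma_s(1+\lambda_{s,j})]\le(1+H)\bar\Delta_sw_{s,j}^2$. By the Cauchy--Schwarz inequality and \eqref{e1},
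\[
E\big[\Gamma_t\,|\eps_{s,j}|\big]\le C\sqrt{1+H}\;\bar\Delta_t\,w_{s,j}.
\]
Now use $|\lambda_t-\mu_t|\le\sum_{s<t}M^{t-s}|\eps_s|$ and Lemma~\ref{A1}(b). The left side of \eqref{e2} is at most $C_0\sqrt{1+H}\,\bar\Delta_{t,i}w_{t,j}$, where $C_0$ does not depend on $H$ or $t$. The choice $H=C_0^2+1$ closes the induction.

Since $1/\sqrt{1+\lambda_t}\le1/w_t+|\lambda_t-\mu_t|/w_t^2$, it follows that
\begin{equation}\label{e3}
E\frac{\Gamma_{t}}{\sqrt{1+\lambda_t}}\le(1+H)\frac{\bar\Delta_t}{w_t}.
\end{equation}
Next, $E[\Gamma_{s,l}-V_{s,l}\mid\mathcal F_{s-1}]$ is the conditional probability that $S^{(s)}_{1,l}$ falls into $(\lambda_{s,l},\lambda_{s,l}+\Gamma_{s,l}]$. It is at most $\Gamma_{s,l}e^{-\lambda_{s,l}}\le\Gamma_{s,l}/\sqrt{1+\lambda_{s,l}}$. By \eqref{e3},
\[
E(\Delta_t-\Gamma_t)=\sum_{s<t}M^{t-1-s}B\,E(\Gamma_s-V_s)\le C\sum_{s<t}M^{t-s}\frac{\bar\Delta_s}{w_s}.
\]
Let $\eta=\|(\ell'-\ell)/w_0\|$. Lemma~\ref{A1}(b) gives $\bar\Delta_s\le\eta M^sw_0\le C\eta\chi_sw_s$. Adding the two contributions, we obtain the bound $C\eta\sum_{s\le t}\chi_{t-s}^2\chi_s$. By Lemma~\ref{A1}(c) it is at most $C\eta\chi_t$.
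\end{proof}

\begin{lem}\label{L3}
If $\Sigma$ is nonsingular, then, for any value of $\rho$,
\[
\tv\big(\Pi_{0,n}(\ell),\Pi_{0,n}(\ell')\big)\le C\sum_{t\ge n}\sum_{i=1}^dE\bigg[1\wedge\frac{\Delta_{t,i}}{\sqrt{1+\lambda'_{t,i}}}\bigg].
\]
\end{lem}

\begin{proof}
Construct $\lambda_n,\lambda'_n$ as above. From time $n$ on, couple the two count vectors maximally at each step. If they agree at times $n,\dots,t-1$, the intensities at time $t$ differ by $A^{t-n}\Delta_n$. By Proposition~\ref{P1}, the first disagreement occurs at time $t$ with probability at most
\[
E\Big[1\wedge L\,\big\|A^{t-n}\Delta_n/\sqrt{1+\lambda'_t}\,\big\|\Big].
\]
This depends only on the joint law of $(\Delta_n,\lambda'_t)$. Given the history before time $n$, the primed process follows \eqref{m1} from $\lambda'_n$, however the counts are coupled. We may therefore compute the expectation under the coupling with common $N^{(t)}$ at all times. There $A^{t-n}\Delta_n\le\Delta_t$ by \eqref{delta}.
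\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\rho=0$, then $M^d=0$. By \eqref{red}, \eqref{delta} and Lemma~\ref{L3}, applied through $\ell\vee\ell'$ and conditionally on the covariates, $\beta^X(n)=0$ for $n>d$.

Let $\rho>0$. Lemmas~\ref{L2}, \ref{L3} and \ref{A1}(c) give, for $\delta>0$,
\[
\tv\big(\Pi_{0,n}(\ell),\Pi_{0,n}(\ell+\delta e_j)\big)\le C\chi_n\,\delta/\sqrt{1+\ell_j}.
\]
Changing one coordinate at a time in small steps, we get
\[
\tv\big(\Pi_{0,n}(\ell),\Pi_{0,n}(\ell')\big)\le C\chi_nD(\ell,\ell')\qquad\text{for all }\ell,\ell'\ge0 .
\]
The constant does not depend on the covariates. By conditioning, the bound extends to random covariates and to any starting time. Now apply \eqref{red} with $y=y_{k+1}$, Lemma~\ref{L1}, Jensen's inequality and $\chi_{n-1}\le C\chi_n$. This yields
\begin{equation}\label{gen}
\beta^X(k,n)\le C\,E\big[1\wedge\chi_n(1+T_{k+1})\big].
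\end{equation}
With $z_t=(E\sqrt{Z_t})^2$, condition (A1) gives $\sup_tET_t<\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{P1}}\label{SSP}

Donsker's theorem and the identity $N_i(u)-u=-(S_{N_i(u),i}-N_i(u))+O(\xi_{N_i(u)+1,i})$ give the usual limit theorem for renewal counts:
\begin{equation}\label{fclt}
\big(\gamma^{-1/2}(N(\gamma u\one)-\gamma u\one)\big)_{u\ge0}\ \Longrightarrow\ W\qquad(\gamma\to\infty),
\end{equation}
locally uniformly, where $W$ is a Brownian motion with covariance matrix $\Sigma$.

Suppose that $\Sigma v_0=0$ with $v_0\ne0$. For fixed $r\ge0$,
\[
\gamma^{-1/2}v_0^T\big(N(\gamma\one+r\sqrt\gamma\,v_0)-\gamma\one\big)\to r\,v_0^Tv_0
\]
in probability. For $r>0$ the total variation distance between $Q_{\gamma\one}$ and $Q_{\gamma\one+r\sqrt\gamma v_0}$ thus tends to one, while the $D$-distance of the parameters tends to $r\|v_0\|/2$. So no $L$ exists.

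Now let $\Sigma$ be nonsingular. It suffices to prove that, for $0<\delta\le1$,
\begin{equation}\label{goal}
\tv(Q_\lambda,Q_{\lambda+\delta e_j})\le C\delta/\sqrt{1+\lambda_j}.
\end{equation}
We use exponential tilting and Fourier inversion, as in local limit theorems. The law of $S_m$ may be singular for every $m$. The smoothness comes from the waiting times with indices between two different counts, since these affect only some of the components.

\smallskip
\noindent{\bf Step 1: a local estimate.}
For $x\in\N_0^d$ and $u\in\R^d$ let
\[
q_x(u)=P(S_{x_i,i}\le u_i<S_{x_i+1,i}\text{ for all }i),
\]
so that $q_x(\lambda)=Q_\lambda(\{x\})$. Let $\gap(x)$ be the least of the numbers $x_i$ and $|x_i-x_{i'}|$, $i\ne i'$. For a small $\epsilon>0$, depending only on the copula, put
\[
p(m,u)=(1+m)^{-1/2}\exp\big(-\epsilon|m-u|/\sqrt{1+m}\big).
\]
We show that there is a $\vartheta\in(0,1)$ such that, whenever $x_j\ge2$,
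\begin{equation}\label{loc}
|q_x(\lambda+\delta e_j)-q_x(\lambda)|\le C\delta\big((1+x_j)^{-1/2}+\vartheta^{\gap(x)}\big)\prod_{i=1}^dp(x_i,\lambda_i).
\end{equation}

\emph{Factorization.} Relabel the coordinates so that $x_1\le\dots\le x_d$, and set $x_0=0$. Call the indices $1,2,x_1+1,\dots,x_d+1$ special. Let $n_r$ be the number of other indices in $(x_{r-1},x_r]$. Then
\begin{equation}\label{nr}
n_r\ge\gap(x)-3,\qquad x_i-d-2\le n_1+\dots+n_i\le x_i .
\end{equation}
Let $\nu_r$ be the law of $(0,\dots,0,\xi_{1,r},\dots,\xi_{1,d})$, and let $\omega=\nu_1^{*n_1}*\dots*\nu_d^{*n_d}$. By independence $q_x=\omega*f$, where
\[
f(u)=P(U_i\le u_i<U_i+\xi_{x_i+1,i}\text{ for all }i)
\]
and $U_i$ is the sum of the $\xi_{l,i}$ over the special $l\le x_i$. With $\phi=f(\cdot+\delta e_j)-f$ we have
\begin{equation}\label{fphi}
f(u)\le Ce^{-c\|u\|},\qquad|\phi(u)|\le C\delta e^{-c\|u\|}.
\end{equation}
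The first bound follows from the exponential tails. For the second, suppose that exactly one of the two events defining $\phi(u)$ occurs. Then $U_j$ or $U_j+\xi_{x_j+1,j}$ lies in $(u_j,u_j+\delta]$, and $\|\xi_l\|\ge(\|u\|-1)/(d+2)$ for some special $l$. For each such $l$ choose $l'\in\{1,2\}\setminus\{l\}$ and condition on all waiting times except $\xi_{l'}$. As $\xi_{l',j}$ is a summand of $U_j$ and has density at most one, the first requirement has conditional probability at most $2\delta$. This proves \eqref{fphi}.

\emph{Tilting.} Let $a_i=\pm\epsilon(1+x_i)^{-1/2}$, with the sign of $\lambda_i-x_i$. For a function $F$ put $F^a(u)=e^{a\cdot u}F(u)$. For a probability measure, the superscript $a$ denotes the same tilt followed by normalization. By \eqref{nr},
\[
\int e^{a\cdot y}\omega(dy)\le\exp\Big(\sum_i(n_1+\dots+n_i)(a_i+Ca_i^2)\Big)\le Ce^{a\cdot x}.
\]
Hence $|\omega*\phi(\lambda)|\le Ce^{-a\cdot(\lambda-x)}\sup|\omega^a*\phi^a|$. With $\pi_x=\prod_i(1+x_i)^{-1/2}$, it remains to prove
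\begin{equation}\label{loc2}
\sup|\omega^a*\phi^a|\le C\delta\,\pi_x\big((1+x_j)^{-1/2}+\vartheta^{\gap(x)}\big).
\end{equation}
For small $\epsilon$, the bounds \eqref{fphi} also hold for $f^a$ and $\phi^a$.

\emph{Small gaps.} Write $\hat F(t)=\int e^{\mathrm it\cdot u}F(du)$. Uniformly in $\|a\|\le\epsilon$, the measure $\nu_r^a$ has bounded third moments and a positive definite covariance matrix in the coordinates $r,\dots,d$. So there is a $t_0>0$ with $|\widehat{\nu_r^a}(t)|\le\exp(-c\sum_{i\ge r}t_i^2)$ for $\|t\|\le t_0$. Let $\omega_0$ be the convolution of the measures $(\nu_r^a)^{*\lfloor n_r/3\rfloor}$, $r\le d$. By \eqref{nr},
\begin{equation}\label{low}
|\hat\omega_0(t)|\le C\exp\Big(-c\sum_i(1+x_i)t_i^2\Big),\qquad\|t\|\le t_0 .
\end{equation}
The concentration inequality of \citet{Ess66} states that every probability measure on $\R^d$ gives each unit cube mass at most $C(t_0,d)$ times the integral of the modulus of its Fourier transform over $\|t\|\le t_0$. For $\omega_0$ this bound is $C\pi_x$. Summing over cubes, we get
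\begin{equation}\label{conc}
\sup\big(\omega_0*e^{-c\|\cdot\|}\big)\le C\pi_x .
\end{equation}
As $\omega_0$ is a convolution factor of $\omega^a$, this gives $\sup|\omega^a*\phi^a|\le C\delta\pi_x$. Thus \eqref{loc2} holds if $\gap(x)<15$.

\emph{Large gaps.} Let $\gap(x)\ge15$ and $k=\lfloor(\gap(x)-3)/3\rfloor\ge4$. Put $\tau=\nu_1*\dots*\nu_d$. The first nontrivial coordinate of $\nu_r$ is coordinate $r$, and it has density at most one. Backward induction on $r$ shows that $\tau$ has a density bounded by one. Hence
\[
(\tau*\tau)(u)\le2\,\tau\{y:\|y\|\ge\|u\|/2\}\le Ce^{-c\|u\|},
\]
and a bound of the same form holds for $\tau^a*\tau^a$. Plancherel's formula and \eqref{conc} give
\[
\int|\hat\omega_0|^2|\widehat{\tau^a}|^4\,dt\le(2\pi)^d\sup(\omega_0*\tau^a*\tau^a)\le C\pi_x .
\]
The densities $\tau^a$, $\|a\|\le\epsilon$, form a compact subset of $L^1$. By the Riemann--Lebesgue lemma,
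\[
\vartheta_0:=\sup\big\{|\widehat{\tau^a}(t)|:\ \|a\|\le\epsilon,\ \|t\|\ge t_0\big\}<1 .
\]
By \eqref{nr}, $|\widehat{\omega^a}|\le|\hat\omega_0|^2|\widehat{\tau^a}|^k$. Moreover, \eqref{fphi} and $\widehat{\phi^a}(t)=(e^{-\delta(a_j+\mathrm it_j)}-1)\widehat{f^a}(t)$ imply
\[
|\widehat{\phi^a}(t)|\le C\delta\min(1,|t_j|+|a_j|).
\]
The function $\omega^a*\phi^a$ is continuous, since $\omega^a$ has a density. Fourier inversion yields
\[
\sup|\omega^a*\phi^a|\le C\delta\int_{\|t\|\le t_0}(|t_j|+|a_j|)\,|\hat\omega_0(t)|\,dt+C\delta\,\vartheta_0^{k-4}\pi_x .
\]
Together with \eqref{low}, this proves \eqref{loc2} with $\vartheta=\vartheta_0^{1/3}$, and hence \eqref{loc}.

\smallskip
\noindent{\bf Step 2: summation.}
Put $y=|\sqrt{1+m}-\sqrt{1+u}|$. Then $|m-u|/\sqrt{1+m}\ge y$ and $(1+m)^{-1/2}\le(1+y)(1+u)^{-1/2}$. Grouping the $m$ according to $\lfloor\sqrt{1+m}\rfloor$, we find, for $u\ge0$,
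\[
\sum_mp(m,u)\le C,\qquad \sup_mp(m,u)+\sum_m\frac{p(m,u)}{\sqrt{1+m}}\le\frac{C}{\sqrt{1+u}} .
\]
Bound $\vartheta^{\gap(x)}$ by $\sum_i\vartheta^{x_i}+\sum_{i\ne i'}\vartheta^{|x_i-x_{i'}|}$. In each term, sum first over $x_i$, using the bound on $\sup_mp(m,\lambda_i)$. The sum of \eqref{loc} over all $x$ with $x_j\ge2$ is then at most $C\delta(1+\min_i\lambda_i)^{-1/2}$. The $x$ with $x_j\le1$ contribute at most
\[
2P\big(S_{1,j}\text{ or }S_{2,j}\in(\lambda_j,\lambda_j+\delta]\big)\le2\delta(2+\lambda_j)e^{-\lambda_j}.
\]
Therefore
\begin{equation}\label{min}
\tv(Q_\lambda,Q_{\lambda+\delta e_j})\le C\delta\,(1+\min_i\lambda_i)^{-1/2}.
\end{equation}
This also applies to every subvector of $N$, since principal submatrices of $\Sigma$ are nonsingular.

\smallskip
\noindent{\bf Step 3: removing small intensities.}
Let $J=(\lambda_j,\lambda_j+\delta]$. The left side of \eqref{goal} is at most the probability that $N_j$ has a point in $J$, which is at most $\delta$. So we may assume $\lambda_j\ge4^d$.

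Consider the $d$ integers $m=4^s\lfloor\lambda_j/4^d\rfloor$, $0\le s<d$. The intervals $(m/2,2m)$ are disjoint and lie below $\lambda_j$, so one of them contains no $\lambda_i$. Fix this $m$. Then $c\lambda_j\le m\le\lambda_j/2$. The event
\[
G=\{m/2<S_{m,i}\le3m/2\text{ for all }i\}
\]
satisfies $P(G^c)\le4d/m$.

Condition on $\xi_1,\dots,\xi_m$. On $G$, the counts with $\lambda_i\le m/2$ are already determined. The others, including the $j$th, equal $m+\tilde N_i(\lambda_i-S_{m,i})$, where $\tilde N$ is an independent copy of $N$ and $\lambda_i-S_{m,i}\ge m/2$. By \eqref{min}, the conditional total variation distance on $G$ is at most $C\delta/\sqrt m$.

The contribution of $G^c$ is at most the probability that $G^c$ occurs and $N_j$ has a point in $J$. Separating the first $m$ points from the later ones, we bound it by
\[
\sum_{l\le m}P(S_{l,j}\in J)+\delta P(G^c)\le\delta P(N_j(\lambda_j)<m)+\delta P(G^c)\le C\delta/\lambda_j .
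\]
This proves \eqref{goal}. \qed

\subsection{Proof of Theorem~\ref{T2}}

Given $X_k=x$, the vector $X_{k+n}$ is the sum of the $n$th generations of independent families, $x_j$ of which have an ancestor of type $j$, and of an independent term due to the covariates. A family of type $j$ is still alive with probability $p\le d\chi_n^2$. Take $n$ so large that $d\chi_n^2\le1/2$.

The total of $m$ such families is the sum of a ${\rm Bin}(m,p)$ number of independent families conditioned to be alive. Raising $x_j$ from $m$ to $m+1$ therefore changes the law of $X_{k+n}$ by at most $\tv({\rm Bin}(m,p),{\rm Bin}(m+1,p))$. The likelihood ratio of these binomial laws at the point $r$ is $(m+1-r)/((m+1)(1-p))$. Under the second law it has variance $p/((m+1)(1-p))$. So the distance is at most
\[
\sqrt{p/(2(m+1))}\le C\chi_n\big(\sqrt{m+2}-\sqrt{m+1}\big).
\]
Hence the laws of $X_{k+n}$ given $X_k=x$ and given $X_k=x'$ differ by at most $C\chi_nD(x,x')$. Let $X'_k$ be an independent copy of $X_k$. By the Markov property,
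\[
\beta^X(k,n)\le C\chi_nED(X_k,X_k')\le2C\chi_nED(X_k,y_k).
\]
By Lemma~\ref{L1} with $z_t=(E\sqrt{Z_t})^2$, the last expectation is bounded in $k$. \qed

\subsection{Proof of Theorem~\ref{T3}}

Let $h=2d$. For $m\ge1$ let $Z_{m^2-1}$ be $h$ times a vector of independent ${\rm Poi}(\gamma_m/h)$ variables, and let all other $Z_t$ vanish. Then $E|\sqrt{Z_{m^2-1,i}}-\sqrt{\gamma_m}|\le\sqrt h$, so (A1)(iii) holds. Choose $\gamma_m\ge m$ recursively so large that $E\|\lambda_{m^2}-Z_{m^2-1}\|\le\sqrt{\gamma_m}/m$.

Put $u_s=M^s\one$. As $m\to\infty$, the vectors
\[
\gamma_m^{-1/2}\big(\lambda_{m^2+s}-\gamma_mu_s,\ X_{m^2+s}-\gamma_mu_s\big),\qquad s\ge0,
\]
converge in finite-dimensional distributions to $(\Lambda_s,Y_s)$, where
\[
Y_s=\Lambda_s+\eta_s,\qquad\Lambda_{s+1}=M\Lambda_s+B\eta_s,\qquad\Lambda_0\sim\mathcal N(0,hI_d).
\]
Here $\Lambda_0,\eta_0,\eta_1,\dots$ are independent centered Gaussian vectors with $\var\eta_{s,i}\le u_{s,i}$. This follows by induction on $s$ from \eqref{rec}. In model \eqref{m1} use \eqref{fclt}, which gives $\cov(\eta_{s,i},\eta_{s,j})=\Sigma_{ij}\min(u_{s,i},u_{s,j})$. In model \eqref{m2} use Donsker's theorem for the Bernoulli sums; there $\eta_0=0$.

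Two centered jointly normal variables with correlation $r$ are both positive with probability $1/4+\arcsin(r)/(2\pi)$. So if a linear form in $Y_k$ and one in $Y_{k+n}$ have correlation $r\ge0$, then
\begin{equation}\label{arc}
\beta^X(n)\ge\arcsin(r)/(2\pi)\ge r/(2\pi).
\end{equation}

(i) Assume $M^n\ne0$, and let $(M^n)_{ij}=b$ be its largest entry. Then
\[
\cov(Y_{n,i},Y_{0,j})\ge hb-\sum_l(M^{n-1}B)_{il}\ge db\ge\chi_n^2 .
\]
Also $\var Y_{0,j}\le h+1$. By Lemma~\ref{A1}(a), the standard deviation of $Y_{n,i}$ is at most
\[
\sqrt h\,\chi_n^2+\sum_{s\le n}(M^{n-s}\sqrt{u_s})_i\le\sqrt h\,\chi_n^2+\sqrt{u_{n,i}}\sum_{s\le n}\chi_{n-s}\le C\chi_n .
\]
So \eqref{arc} applies with $r\ge c\chi_n$.

(ii) By the Perron--Frobenius theorem there is a $v\ge0$ with $v^TM=\rho v^T$ and $v^T\one=1$. Note that $0\le v^TB\le\rho v^T$ and $v^T\sqrt{u_s}\le\rho^{s/2}$. Hence $\rho^{-s}v^T\eta_s$ and $\rho^{-s-1}v^TB\eta_s$ have variance at most one. The sequence $\rho^{-s}v^T\Lambda_s$ has the latter variables as independent increments. Its variances $b_s$ are therefore non-decreasing and satisfy $2\le b_0\le b_s\le b_0+s$.

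As $b_s$ grows at most linearly, for each $n$ there is a $k$ with $b_{k+n}\le2b_k$. The variables $\rho^{-k}v^TY_k$ and $\rho^{-k-n}v^TY_{k+n}$ have covariance at least $b_k-1\ge b_k/2$. Their variances are at most $3b_k/2$ and $5b_k/2$. So \eqref{arc} applies with $r\ge1/4$.

(iii) Here $\eta_s$ has covariance matrix $\rho^s\Sigma$. If $\Sigma v_0=0$ and $v_0\ne0$, then $v_0^TY_n=\rho^nv_0^T\Lambda_0=\rho^nv_0^TY_0$. Thus $r=1$.

For the last assertion replace $h$ by integers $h_m\to\infty$ with $\sqrt{h_m}=O(c_{m^2-1})$. Take in addition $\gamma_m\ge mh_m$, and normalize by $\sqrt{h_m\gamma_m}$. In the limit $\eta_s=0$ and $\Lambda_0\sim\mathcal N(0,I_d)$. With $v$ as in (ii), $v^TY_n=\rho^nv^TY_0$, so again $r=1$. \qed

\subsection{Proofs of Theorem~\ref{T4} and Corollary~\ref{C1}}

\begin{proof}[Proof of Theorem~\ref{T4}]
We have $E|\eps_s|\le w_s$ and $E|Z_s-z_s|\le Kw_{s+1}$. By \eqref{rec} and (A2)(ii), $E|\lambda_t-\mu_t|\le Cw_t$ for all $t$.

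Use \eqref{red} with $y=\mu_{k+1}$. For a given value $\ell$ of $\lambda_{k+1}$, put $\eta=\|(\ell-\mu_{k+1})/w_{k+1}\|$. The mean of $\eta$ over $\ell$ is bounded in $k$. We compare both $\ell$ and $\mu_{k+1}$ with $\ell'=\ell\vee\mu_{k+1}$ by Lemma~\ref{L3}, started at time $k+1$ and integrated over the covariates $Z=(Z_s)_{s>k}$. In both comparisons,
\[
E[\Delta_t\mid Z]\le\epsilon_tw_t,\qquad\epsilon_t=K\eta\,\kappa_0^{t-k-1}.
\]

The upper process dominates the process $\lambda''_t$ that starts from $\mu_{k+1}$ and uses the covariates $Z_s\wedge z_s$. Its conditional mean $m_t=E[\lambda''_t\mid Z]$ satisfies $m_t\le\mu_t$ and $E(\mu_t-m_t)\le Cw_t$. Fix $t$ and $i$, write $w=w_{t,i}$, and let
\[
F=\{\mu_{t,i}-m_{t,i}>w^2/4\},\qquad G=\{|\lambda''_{t,i}-m_{t,i}|>w^2/4\}.
\]
The event $F$ depends only on $Z$, and $P(F)\le C/w$. Lemma~\ref{A3}, applied given $Z$, shows that $P(G)\le C_pw^{-p}$ for every $p\ge1$. Outside $F\cup G$ we have $1+\lambda'_{t,i}\ge w^2/2$. Therefore
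\[
E\bigg[1\wedge\frac{\Delta_{t,i}}{\sqrt{1+\lambda'_{t,i}}}\bigg]\le\sqrt2\,\epsilon_t+\epsilon_twP(F)+\min(\epsilon_tw,\,C_pw^{-p}).
\]
The left side is also at most one, so it is at most $C_p'\,\epsilon_t^{p/(p+1)}$. Sum over $t\ge k+n$ and integrate over $\ell$. This gives $\beta^X(n)=O(\kappa_0^{np/(p+1)})$ for every $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
(i) and (ii). Put $g=1$ in case (i). The vectors $\zeta_t=\mu_t-M^t\mu_0=\sum_{s<t}M^sz_{t-1-s}$ satisfy $\zeta_{t+1}\ge g\zeta_t$. In case (i), $M^t\mu_0$ is bounded. In case (ii), $1+\mu_t\le C\zeta_t$ for $t\ge1$, because $\zeta_t\ge z_0$ and $\zeta_t\ge M^{t-1}z_0$. In both cases it follows that
\[
w_k\le Cg^{-n/2}w_{k+n}\qquad(k,n\ge0).
\]
If $(M^n)_{ij}>0$, then $(M^s)_{ij}>0$ for some $0\le s\le\min(n,d-1)$. Hence $w_{k+n,i}\ge c\,w_{k+n-s,j}\ge c\,g^{n/2}w_{k,j}$. Thus $M^nw_k\le Cg^{-n/2}\|M^n\|w_{k+n}$, and (A2)(ii) holds for every $\kappa_0\in(\rho/\sqrt g,1)$.

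(iii) Sufficiency follows from (ii). Let $\rho^2\ge g$, take $v$ as in the proof of Theorem~\ref{T3}(ii), and put $\sigma_k^2=\sum_{t<k}(g/\rho^2)^t$. The sequence $\rho^{-t}v^T(\lambda_t-\mu_t)$ is a martingale. The variances of its increment at time $t$ and of $\rho^{-t}v^T\eps_t$ are at most $Cb_t$, where $b_t=\rho^{-2t}(v^T\mu_t+g^t)$. From $v^T\mu_{t+1}=\rho v^T\mu_t+g^t$ and $\rho>1$ we get $\sum_{t\le k}b_t\le C\sigma_k^2$ and $b_{k+s}=o(\sigma_k^2)$ for fixed $s$.

So the centered variables
\[
U_{k,n}=\sigma_k^{-1}\rho^{-k-n}v^T(X_{k+n}-\mu_{k+n})
\]
are bounded in $L^2$ for fixed $n$, and $U_{k,n}-U_{k,0}\to0$ in $L^2$ as $k\to\infty$. The conditional mean of $U_{k,0}$ given the covariates is a linear combination of independent centered Poisson variables. It has variance $v^Tv/\rho^2$ and kurtosis at most $4$. Hence $E|U_{k,0}|\ge c$.

Along a subsequence, $U_{k,0}$ thus converges in law to a non-degenerate variable $U$. Choose a continuity point $y$ with $0<P(U\le y)<1$. Then $\beta^X(n)\ge P(U\le y)P(U>y)$ for all $n$.
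\end{proof}

\section{A few auxiliary results}\label{S5}

\begin{lem}\label{A1}
(a) For a non-negative matrix $G$ and vectors $x,y\ge0$,
\[
G\sqrt x\le\|G\|^{1/2}\sqrt{Gx},\qquad\|\sqrt{Gx}-\sqrt{Gy}\|\le\|G\|^{1/2}\|\sqrt x-\sqrt y\| .
\]
(b) Let $\rho<1$, $\mu_0\ge0$, $\mu_{t+1}\ge M\mu_t$ and $w_t=\sqrt{1+\mu_t}$. Then $M^nw_t\le C\chi_nw_{t+n}$, where $C$ depends only on $M$.

\noindent(c) If $0<\rho<1$, then $\chi_{n-1}$, $\sum_{t\ge n}\chi_t$ and $\sum_{s\le n}\chi_{n-s}^2\chi_s$ are all at most $C\chi_n$.
\end{lem}

\begin{proof}
Part (a) consists of the Cauchy--Schwarz and triangle inequalities in $\ell^2$ with weights $G_{i1},\dots,G_{id}$. It gives $M^nw_t\le\chi_n\sqrt{M^n\one+\mu_{t+n}}$, which proves (b). By the Jordan normal form there is an integer $q\ge0$ such that $\|M^n\|$ lies between two positive multiples of $(1+n)^q\rho^n$. Thus $\chi_s\le C\rho^{-(n-s)/2}\chi_n$ for $s\le n$. This and $\chi_{n+s}\le\chi_n\chi_s$ prove (c).
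\end{proof}

\begin{lem}\label{A2}
For every copula, all $l,j\le d$, $v\ge0$ and all intervals $J\subset[0,\infty)$ of length $|J|$,
\[
E\Big[|N_j(v)-v|\sum_{m\ge2}I(S_{m,l}\in J)\Big]\le C|J|\sqrt{1+v}.
\]
\end{lem}

\begin{proof}
By additivity we may assume $J\subset[u,u+1]$. Let $\tilde S$ and $\tilde N$ be built from $\xi_3,\xi_4,\dots$, and put $R=\sup_{y\le v}|\tilde N_j(y)-y|$. Then $|N_j(v)-v|\le2+\xi_{1,j}+\xi_{2,j}+R$, and $ER^2\le4v$ by Doob's inequality. For real $s$,
\[
P(S_{2,l}+s\in J\mid\xi_1)\le|J|\,e^{-(u-s-\xi_{1,l})/4}\,I(s\le u+1).
\]
The same holds with $\xi_1$ and $\xi_2$ interchanged. Also $E[(1+\xi_{1,j})e^{\xi_{1,l}/4}]\le C$ by the Cauchy--Schwarz inequality. Conditioning on $\tilde S$, we bound the expectation in the lemma by $C|J|\,E[(1+R)\Theta]$, where
\[
\Theta=\sum_{m\ge0}e^{-(u-\tilde S_{m,l})/4}\,I(\tilde S_{m,l}\le u+1).
\]
Splitting $[0,u+1]$ into unit intervals shows that $E\Theta^2\le C$. The Cauchy--Schwarz inequality completes the proof.
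\end{proof}

\begin{lem}\label{A3}
Consider model \eqref{m1} with non-random $\lambda_0$ and covariates, and let $m_t=E\lambda_t$. Suppose that $w_t\ge\sqrt{1+m_t}$ and $\sum_{s<t}M^{t-s}w_s\le K_1w_t$ for all $t$. Then, for $p\ge1$,
\[
\|\lambda_{t,i}-m_{t,i}\|_{L^p}\le Hw_{t,i},
\]
where $H$ depends only on $p$ and $K_1$.
\end{lem}

\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. A ${\rm Poi}(u)$ variable is within $C_p\sqrt{1+u}$ of its mean in $L^p$. If the claim holds for $s<t$, then
\[
\|\eps_{s,j}\|_{L^p}\le C_p\big(1+\|\lambda_{s,j}\|_{L^p}\big)^{1/2}\le C_p\sqrt{1+H}\,w_{s,j}.
\]
By \eqref{rec}, $\|\lambda_{t,i}-m_{t,i}\|_{L^p}\le C_pK_1\sqrt{1+H}\,w_{t,i}$. Take $H=(C_pK_1)^2+1$.
\end{proof}

\end{document}
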